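\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lK}{\mathbf{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\lS}{\mathbf{S}}
\newcommand{\lD}{\mathbf{D}}
\newcommand{\lA}{\mathbf{A}}
\newcommand{\lG}{\mathbf{G}}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\Dep}{\mathbf{Depth}}
\newcommand{\sq}{_{\mathrm{seq}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\arr}{\mathrel{\triangleright}}

\title{Cut-free sequent calculi for all provability logics,\\
and the number of kinds of sequents they need}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
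Kashima, Kurahashi, Iwata and Morioka gave two sequent calculi for the
provability logic $\lD$: a cut-free one with three kinds of sequents, and one
with two kinds in which cut cannot be eliminated.
We give a cut-free calculus for $\lD$ with two kinds of sequents, and we show
that one kind is impossible for any calculus of schematic rules with the
subformula property.
We then give a cut-free calculus with the subformula property for every logic
in the classification of provability logics.
If variable-free formulas are admitted in proofs besides subformulas, the least
number of kinds is one for the normal provability logics and two for all the
others.
If they are not admitted, there is no uniform bound: for finite calculi, the
least number of kinds for $\GL+\neg\Box^N\bot$ is exactly $N+1$.
\end{abstract}

\section{Introduction}

Take a \emph{GL-model}, that is, a transitive and converse well-founded Kripke
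model. Hang an infinite descending chain below one of its worlds, and put one
more world below the whole chain. The formulas that are true at this last world
in every such model form Japaridze's logic $\lD$ (see \cite{Bek99,KKIM}). It is
not closed under necessitation, and it lies strictly between the G\"odel--L\"ob
logic $\GL$ and Solovay's logic $\lS$.

These three logics belong to a larger family. A \emph{provability logic}
consists of the modal principles that one arithmetical theory can prove about
provability in another. Beklemishev, completing work of Artemov, Visser and
Japaridze, showed that the provability logics form four series $\GL_\alpha$,
$\GL^-_\beta$, $\lD_\beta$ and $\lS_\beta$ \cite{AB,Bek99}. The classification
has recently been mechanized by Saitou and Noguchi \cite{SN}.

The logic $\GL$ has an ordinary cut-free sequent calculus \cite{Avron,SV}. The
calculi for $\lS$ use two kinds of sequents, one for $\GL$ and one for $\lS$
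\cite{Bek87,KK,Kushida,SS}. For $\lD$, Kashima, Kurahashi, Iwata and Morioka
\cite{KKIM} introduced the calculi $\lD^2\sq$ and $\lD^3\sq$, with two and three
kinds of sequents. They proved that cut can be eliminated from $\lD^3\sq$,
whereas in $\lD^2\sq$ it can only be restricted to subformulas. The three-kind
calculus is also the basis of Noguchi's recent work on $\lD$ \cite{Noguchi}.

We show that the third kind of sequent is unnecessary. It suffices to let every
GL-sequent be turned into a D-sequent, and to use the rule
\[
\infer{\Box\Gamma\To_{\lD}\Box\Delta}{\Gamma,\Box\Gamma\To_{\lD}\Box\Delta}
\]
in which \emph{both} sequents are D-sequents. The corresponding rule of
$\lD^2\sq$ has a GL-sequent as its premise, so it can be used only once on a
branch. Ours can be repeated, and the repetitions do the work of the middle
layer of $\lD^3\sq$.

We also show that two kinds are optimal, and we construct cut-free calculi for
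all the other provability logics. One would then like every provability logic
to have a calculus with two kinds of sequents and the subformula property. We
prove this when the formulas $\Box^n\bot$ may be used besides subformulas, and
we disprove it for finite calculi with the subformula property in the literal
sense.

\begin{remark}
Layered calculi and the notions of saturation used below come from
\cite{Bek87,KK,KKIM,Kushida}. Apart from its arrows, the displayed rule is that
of $\lD^2\sq$, and it is familiar from $\mathbf{KD45}$ \cite{Shvarts}. The
analysis of provability logics by the depths of worlds is Artemov's method of
traces (see \cite{AB}). Theorems saying that a logic has no calculus of a
prescribed format were proved by Lellmann and Pattinson \cite{LP} and by
Iemhoff \cite{Iemhoff}, among others. We are not aware of earlier lower bounds
on the number of kinds of sequents.
\end{remark}

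Section~\ref{sec:pre} states the results and Section~\ref{sec:calc} defines the
calculi. Section~\ref{sec:syn} proves cut-elimination for the new calculus for
$\lD$. Section~\ref{sec:compl} proves completeness for sequents indexed by
depths, and Section~\ref{sec:gen} uses it to treat all provability logics. The
lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries and results}\label{sec:pre}

The primitive connectives are $\bot$, $\to$ and $\Box$, and $\neg\varphi$ is
$\varphi\to\bot$. A formula without variables is \emph{closed}. A \emph{logic}
is a set of formulas that includes the basic modal logic $\lK$ and is closed
under modus ponens and substitution. It is \emph{normal} if it is also closed
under necessitation. We write $L+\Sigma$ for the least logic that includes $L$
and $\Sigma$. The logic $\GL$ is the least normal logic containing
$\Box(\Box p\to p)\to\Box p$, and
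\[
\lS=\GL+(\Box p\to p),\qquad
\lD=\GL+\{\neg\Box\bot,\ \Box(\Box p\vee\Box q)\to\Box p\vee\Box q\}.
\]
We have $\GL\subseteq\lD\subseteq\lS$, and $\lD$ is not normal.

Let $F_n$ be $\Box^{n+1}\bot\to\Box^n\bot$. For arbitrary
$\alpha\subseteq\omega$ and cofinite $\beta\subseteq\omega$, put
\begin{align*}
\GL_\alpha&=\GL+\{F_n\mid n\in\alpha\},&
\GL^-_\beta&=\GL+\textstyle\bigvee_{n\notin\beta}\neg F_n,\\
\lD_\beta&=\lD\cap\GL^-_\beta,&
\lS_\beta&=\lS\cap\GL^-_\beta.
\end{align*}
By the classification theorem \cite{AB,Bek99}, these are exactly the
provability logics. We use nothing about them beyond this list. We write $\lA$
for $\GL_\omega$.

The \emph{depth} of a world $x$ in a Kripke model is the supremum, in
$\omega\cup\{\infty\}$, of the lengths $n$ of paths
$x\prec x_1\prec\cdots\prec x_n$. Thus $\Box^n\bot$ is true exactly at depths
less than $n$, and $F_n$ is false exactly at depth $n$.

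A \emph{sequent} $\Gamma\arr\Delta$ consists of two finite sets of formulas and
an \emph{arrow} $\arr$, which indicates its kind. We identify it with
$\bigwedge\Gamma\to\bigvee\Delta$ when we speak of its truth, and we call it
\emph{$L$-valid} if this formula is in $L$. For the lower bounds we must say
what a calculus is.

\begin{definition}\label{def:calc}
A \emph{rule scheme} has finitely many premises (possibly none) and one
conclusion. Each of them consists of an arrow between two finite lists of
formulas and expressions $\Box^kY$, where $k\ge0$ and $Y$ is a set variable. An
\emph{instance} arises by substituting formulas for the propositional variables
and finite sets of formulas for the set variables. The \emph{width} of a scheme
is the number of distinct non-closed implications that are subformulas of the
formulas displayed in it.

A \emph{calculus} is a set of rule schemes of bounded width; in particular, any
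finite set of schemes is a calculus. An arrow \emph{represents} a logic $M$ if
the provable sequents with that arrow are exactly the $M$-valid ones. A
\emph{calculus for $L$} is a calculus in which every arrow represents some
logic and some arrow represents $L$.

A calculus is \emph{analytic} if every provable sequent has a proof that
contains only its subformulas. It is \emph{almost analytic} if every provable
sequent has a proof that contains only its subformulas and closed formulas.
\end{definition}

Weakening, cut and all the rules of $\lD^2\sq$ and $\lD^3\sq$ are rule schemes.
An analytic calculus may contain cut, so our lower bounds also apply to calculi
with analytic cut. The calculi that we construct do not contain cut. Since their
arrows represent logics, adding cut for any arrow yields no new provable
sequent. This is the cut-elimination theorem for these calculi.

\begin{theorem}\label{th:D}
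$\lD$ has a finite, cut-free, analytic calculus with two arrows. It has no
almost analytic calculus with one arrow.
\end{theorem}

\begin{theorem}\label{th:all}
Let $L$ be a provability logic.
\begin{itemize}
\item[\rm(1)] $L$ has a cut-free analytic calculus. The calculus can be taken
finite, except possibly when $L=\GL_\alpha$ with both $\alpha$ and
$\omega\setminus\alpha$ infinite.
\item[\rm(2)] The least number of arrows in an almost analytic calculus for $L$
is $1$ if $L$ is normal, and $2$ otherwise. It is attained by a calculus without
the cut rule whose proofs contain only subformulas of the end-sequent and
formulas $\Box^n\bot$.
\end{itemize}
\end{theorem}

Some exception in (1) is unavoidable, as there are continuum many logics
$\GL_\alpha$. The last theorem shows that `almost' cannot be removed from (2)
for finite calculi, even if $2$ is replaced by a larger constant.

\begin{theorem}\label{th:hier}
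For every $N\ge0$, the least number of arrows in a finite analytic calculus for
the provability logic $\GL+\neg\Box^N\bot=\GL_{\{0,\dots,N-1\}}$ is $N+1$.
\end{theorem}

\section{Sequent calculi}\label{sec:calc}

For an arrow $\arr$, the calculus $\LK_{\arr}$ has the initial sequents
$\varphi\arr\varphi$ and $\bot\arr{}$, and the rules
\[
\infer[\text{(w)}]{\Gamma,\Gamma'\arr\Delta,\Delta'}{\Gamma\arr\Delta}
\quad
\infer[(\to\text{l})]{\varphi\to\psi,\Gamma\arr\Delta}
 {\Gamma\arr\Delta,\varphi&\psi,\Gamma\arr\Delta}
\quad
\infer[(\to\text{r})]{\Gamma\arr\Delta,\varphi\to\psi}
 {\varphi,\Gamma\arr\Delta,\psi}
\]
Note that cut is not included. We use the arrow $\To$ for $\GL$, and the arrow
$\To_X$ for $X\in\{\lA,\lD,\lS\}$. Consider the following rules.
\[
\infer[(\GL\Box)]{\Box\Gamma\To\Box\varphi}
 {\Gamma,\Box\Gamma,\Box\varphi\To\varphi}
\qquad
\infer[(\text{Lift}_X)]{\Gamma\To_X\Delta}{\Gamma\To\Delta}
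\qquad
\infer[(\text{StoD})]{\Box\Gamma\To_{\lD}\Box\Delta}
 {\Box\Gamma\To_{\lS}\Box\Delta}
\]
\[
\infer[(\lA\Box)]{\Box\Gamma\To_{\lA}}{\Gamma,\Box\Gamma\To_{\lA}}
\qquad
\infer[(\lD\Box)]{\Box\Gamma\To_{\lD}\Box\Delta}
 {\Gamma,\Box\Gamma\To_{\lD}\Box\Delta}
\qquad
\infer[(\lS\Box)]{\Box\varphi,\Gamma\To_{\lS}\Delta}
 {\varphi,\Gamma\To_{\lS}\Delta}
\]
We define
\begin{align*}
\GL\sq&=\LK_{\To}+(\GL\Box),\\
X\sq&=\GL\sq+\LK_{\To_X}+(\text{Lift}_X)+(X\Box)
 \qquad(X=\lA,\lD,\lS),\\
\lD^3\sq&=\lS\sq+\LK_{\To_{\lD}}+(\text{StoD}).
\end{align*}
Our calculus for $\lD$ is $\lD\sq$. The calculi $\GL\sq$, $\lS\sq$ and
$\lD^3\sq$ are the cut-free parts of the calculi with these names in
\cite{KKIM}. In all of them, a proof of a $\To$-sequent is a $\GL\sq$-proof. We
rely on the following published results.

\begin{proposition}\label{prop:known}
\mbox{}
\begin{itemize}
\item[\rm(1)] $\GL\sq\vdash\Gamma\To\Delta$ iff the sequent is $\GL$-valid, iff
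it is true at every world of every finite GL-model \textup{\cite{Avron,SV}}.
\item[\rm(2)] $\lS\sq\vdash\Gamma\To_{\lS}\Delta$ iff the sequent is
$\lS$-valid \textup{\cite{KK,KKIM,Kushida}}.
\item[\rm(3)] $\lD^3\sq\vdash\Gamma\To_{\lD}\Delta$ iff the sequent is
$\lD$-valid \textup{\cite[Sections 3--6]{KKIM}}.
\end{itemize}
\end{proposition}

\begin{example}
The sequent $\Box\Box\Box p\To_{\lD}\Box p$ is the counterexample to
cut-elimination for $\lD^2\sq$ in \cite{KKIM}. In $\lD\sq$ it has the following
proof.
\[
\infer[(\lD\Box)]{\Box\Box\Box p\To_{\lD}\Box p}{
 \infer[\text{(w)}]{\Box\Box p,\Box\Box\Box p\To_{\lD}\Box p}{
  \infer[(\lD\Box)]{\Box\Box p\To_{\lD}\Box p}{
   \infer[\text{(w)}]{\Box p,\Box\Box p\To_{\lD}\Box p}{\Box p\To_{\lD}\Box p}}}}
\]
Starting from $\bot\To_{\lD}{}$ instead, the same steps prove
$\Box^k\bot\To_{\lD}{}$ for every $k$.
\end{example}

For the other provability logics we need one more calculus, called $\Dep$. It
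has an arrow $\To_{a,b}$ for all $0\le a<b\le\infty$, meaning truth at all
depths in $[a,b)$, and a degenerate arrow $\To_{0,0}$. We identify
$\To_{0,\infty}$ with $\To$. The calculus consists of $\LK$ for each arrow, the
empty $\To_{0,0}$-sequent as an initial sequent, and the following rules for
$a<b$, where $\infty-1=\infty$.
\[
\infer[(\Box\text{r})]{\Box\Gamma\To_{a,b}\Box\varphi}
 {\Gamma,\Box\Gamma,\Box\varphi\To_{0,b-1}\varphi}
\qquad
\infer[(\Box\text{l}),\ a\ge1]{\Box\Gamma\To_{a,b}}
 {\Gamma,\Box\Gamma\To_{a-1,\infty}}
\]
For the arrow $\To_{0,\infty}$ this is just $\GL\sq$.

In every rule of this section, the premises consist of subformulas of the
conclusion. Hence all these calculi are analytic.

\section{Syntactic arguments}\label{sec:syn}

A sequent is \emph{contained} in another if each of its sides is a subset of
the corresponding side of the other, whatever the arrows. The \emph{boxed part}
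of a sequent is obtained by deleting the formulas that do not begin with
$\Box$. Following \cite{KKIM}, we call $\Psi\arr\Phi$
\begin{itemize}
\item \emph{$\to$-saturated} if $\varphi\to\psi\in\Psi$ implies
($\varphi\in\Phi$ or $\psi\in\Psi$), and $\varphi\to\psi\in\Phi$ implies
($\varphi\in\Psi$ and $\psi\in\Phi$);
\item \emph{$\Box$-left-saturated} if $\Box\varphi\in\Psi$ implies
$\varphi\in\Psi$.
\end{itemize}

\begin{lemma}\label{lm:sat}
In a calculus that includes $\LK_{\arr}$, every unprovable $\arr$-sequent $s$
is contained in an unprovable $\to$-saturated $\arr$-sequent made of
subformulas of $s$.
\end{lemma}

\begin{proof}
Take a maximal unprovable $\arr$-sequent that contains $s$ and is made of
subformulas of $s$. It is $\to$-saturated by $(\to\text{l})$ and
$(\to\text{r})$.
\end{proof}

The next lemma is where $(\lD\Box)$ is repeated. In terms of the models in the
introduction, $s_0$ describes the last world and $s_*$ describes the chain.

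\begin{lemma}\label{lm:key}
Let $s$ be a $\To_{\lD}$-sequent that is unprovable in $\lD\sq$. Then there are
$\to$-saturated $\To_{\lD}$-sequents $s_0$ and $s_*$, both unprovable in
$\lD\sq$, such that $s$ is contained in $s_0$, the boxed part of $s_0$ is
contained in $s_*$, and $s_*$ is $\Box$-left-saturated.
\end{lemma}

\begin{proof}
Obtain $s_0$ from $s$ by Lemma~\ref{lm:sat}. Given an unprovable $s_i$, let
$\Box\Gamma_i\To_{\lD}\Box\Delta_i$ be its boxed part. By $(\lD\Box)$ and (w),
the sequent $\Gamma_i,\Box\Gamma_i\To_{\lD}\Box\Delta_i$ is unprovable. Obtain
$s_{i+1}$ from it by Lemma~\ref{lm:sat}.

We have $\Gamma_i\subseteq\Gamma_{i+1}$ and $\Delta_i\subseteq\Delta_{i+1}$,
and all these sets consist of subformulas of $s$. So $\Gamma_{i+1}=\Gamma_i$
for some $i$. Put $s_*=s_{i+1}$. It contains the boxed part of $s_0$. If
$\Box\varphi$ is in its antecedent, then $\varphi\in\Gamma_{i+1}=\Gamma_i$, and
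$\Gamma_i$ is included in that antecedent by construction.
\end{proof}

\begin{theorem}[Cut-elimination for $\lD\sq$]\label{th:cutD}
For any sequent $s$ of the form $\Psi\To_{\lD}\Phi$, the following are
equivalent.
\begin{itemize}
\item[\rm(1)] $s$ is provable in $\lD\sq$ with cut added for both arrows.
\item[\rm(2)] $s$ is provable in $\lD\sq$.
\item[\rm(3)] $s$ is $\lD$-valid.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial.

(Proof of $(1)\Rightarrow(3)$) All $\To$-sequents in a proof are $\GL$-valid,
and hence $\lD$-valid. The rules of $\LK$ and cut preserve validity in any
logic. It remains to check $(\lD\Box)$. If its premise is $\lD$-valid, then it
is $\lS$-valid. The conclusion is then $\lS$-valid, since $\lS$ contains
$\Box\gamma\to\gamma$ for each $\gamma\in\Gamma$. By
Proposition~\ref{prop:known}(2), the rule (StoD) and
Proposition~\ref{prop:known}(3), the conclusion is $\lD$-valid.

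(Proof of $(3)\Rightarrow(2)$) By Proposition~\ref{prop:known}(3), $s$ has a
$\lD^3\sq$-proof $P$. Suppose that $s$ is unprovable in $\lD\sq$, and take
$s_0$ and $s_*$ from Lemma~\ref{lm:key}. We climb a branch of $P$ from the
root, so that each $\To_{\lD}$-sequent on it is contained in $s_0$ and each
$\To_{\lS}$-sequent on it is contained in $s_*$. This is possible for the
following reasons.
\begin{itemize}
\item At (w), the premise is contained in the conclusion.
\item At $(\to\text{l})$ and $(\to\text{r})$, a suitable premise exists because
$s_0$ and $s_*$ are $\to$-saturated.
\item At (StoD), the premise is contained in the boxed part of $s_0$, and hence
in $s_*$.
\item At $(\lS\Box)$, the premise is contained in $s_*$ because $s_*$ is
$\Box$-left-saturated.
\end{itemize}
We stop at an initial sequent or at the conclusion of $(\text{Lift}_{\lS})$.
With its arrow changed to $\To_{\lD}$, this sequent is provable in $\lD\sq$,
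either as an initial sequent or by $(\text{Lift}_{\lD})$. By (w), one of $s_0$
and $s_*$ is provable in $\lD\sq$, which is a contradiction.
\end{proof}

This proves the first half of Theorem~\ref{th:D}.

\section{Cut-free completeness}\label{sec:compl}

For $I\subseteq\omega$, let $\lG(I)$ be the logic consisting of the formulas
that are true at every world with depth in $I$, in every finite GL-model. We
write $\lG[a,b)$ when $I=[a,b)$.

If $\Sigma$ is a set of closed formulas, then $\varphi\in\GL+\Sigma$ iff
$\bigwedge\Sigma_0\to\varphi\in\GL$ for some finite $\Sigma_0\subseteq\Sigma$.
Proposition~\ref{prop:known}(1) therefore gives the standard descriptions
\begin{equation}\label{eq:desc}
\GL^-_\beta=\lG(\omega\setminus\beta),\qquad
\GL_\alpha=\bigcup_{m<\omega}
 \Bigl(\lG[m,\infty)\cap\lG\bigl([0,m)\setminus\alpha\bigr)\Bigr).
\end{equation}
In particular $\lA=\bigcup_m\lG[m,\infty)$. Likewise,
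$\GL+\neg\Box^N\bot=\lG[N,\infty)$ and $\GL+\Box^N\bot=\lG[0,N)$.

\begin{theorem}[Soundness and cut-free completeness of $\Dep$]\label{th:dep}
In $\Dep$, the arrow $\To_{a,b}$ represents $\lG[a,b)$.
\end{theorem}

\begin{proof}
(Soundness) Suppose that the conclusion of $(\Box\text{r})$ is false at a world
$x$ of depth less than $b$. Take a $\prec$-maximal successor of $x$ at which
$\varphi$ is false. Its depth is less than $b-1$, and the premise is false
there. If the conclusion of $(\Box\text{l})$ is false at a world of depth at
least $a$, then the premise is false at a successor of depth at least $a-1$.
The other rules are clearly sound.

(Completeness) All $\To_{0,0}$-sequents are provable, and the arrow
$\To_{0,\infty}$ is covered by Proposition~\ref{prop:known}(1). We treat next
the arrows $\To_{a,\infty}$, by induction on $a$, and then the arrows with
finite $b$, by induction on $b$. So, when dealing with $\To_{a,b}$, we may
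assume completeness for $\To_{0,b-1}$ and, if $a\ge1$, for $\To_{a-1,\infty}$.

Let $\Psi\To_{a,b}\Phi$ be unprovable. By Lemma~\ref{lm:sat} we may assume that
it is $\to$-saturated. Let $\Box\Gamma\To_{a,b}\Box\Delta$ be its boxed part.
We choose finitely many worlds in finite GL-models.
\begin{itemize}
\item For $\delta\in\Delta$, the sequent
$\Gamma,\Box\Gamma,\Box\delta\To_{0,b-1}\delta$ is unprovable, by
$(\Box\text{r})$ and (w). Choose a world of depth less than $b-1$ at which it
is false.
\item If $a\ge1$, the sequent $\Gamma,\Box\Gamma\To_{a-1,\infty}{}$ is
unprovable, by $(\Box\text{l})$ and (w). So $\Gamma\cup\Box\Gamma$ is true at a
world of depth at least $a-1$, and hence also at all its successors. Choose a
world of depth exactly $a-1$ at which $\Gamma\cup\Box\Gamma$ is true.
\end{itemize}
Form the disjoint union of the submodels generated by the chosen worlds. Add a
new world $x$ below all of it, and make $p$ true at $x$ iff $p\in\Psi$. This is
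a finite GL-model, and the depth of $x$ lies in $[a,b)$.

At $x$, the formulas of $\Box\Gamma$ are true and those of $\Box\Delta$ are
false. Unprovability gives $\Psi\cap\Phi=\emptyset$ and $\bot\notin\Psi$. By
induction on formulas, using $\to$-saturation, all of $\Psi$ is true and all of
$\Phi$ is false at $x$.
\end{proof}

\begin{theorem}\label{th:A}
In $\lA\sq$, the arrow $\To_{\lA}$ represents $\lA$.
\end{theorem}

\begin{proof}
If the premise of $(\lA\Box)$ is $\lG[m,\infty)$-valid, then its conclusion is
$\lG[m+1,\infty)$-valid. This gives soundness.

Conversely, an $\lA$-valid sequent is $\lG[m,\infty)$-valid for some $m\ge1$,
so it has a $\Dep$-proof with the arrow $\To_{m,\infty}$. Only arrows
$\To_{a,\infty}$ occur in this proof. Replace them by $\To_{\lA}$ for all
$a\ge1$. For these $a$, the rule $(\Box\text{r})$ becomes $(\GL\Box)$ followed
by $(\text{Lift}_{\lA})$. The rule $(\Box\text{l})$ becomes $(\lA\Box)$,
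preceded by $(\text{Lift}_{\lA})$ when $a=1$.
\end{proof}

\section{Generalization}\label{sec:gen}

We now prove the existence statements in Theorems~\ref{th:all}
and~\ref{th:hier}.

\begin{proof}[Proof of Theorem~\ref{th:all}(1)]
By \eqref{eq:desc}, we have $\GL_\alpha=\lA\cap\lG(\omega\setminus\alpha)$ for
cofinite $\alpha$. For finite $\alpha\subseteq[0,m)$ we have
$\GL_\alpha=\lG[m,\infty)\cap\lG([0,m)\setminus\alpha)$. So, outside the
exceptional case, $L$ is $\lG(J)$ or $X\cap\lG(J)$, where $J$ is finite and $X$
is $\lA$, $\lD$, $\lS$ or some $\lG[m,\infty)$.

Each such $X$ is represented by an arrow $\To_X$ of a calculus above, by
Proposition~\ref{prop:known}(2) and Theorems~\ref{th:cutD}, \ref{th:dep}
and~\ref{th:A}. Take the union of that calculus and $\Dep$. Add a new arrow
$\To_L$, whose only rule is
\begin{equation}\label{eq:collect}
\frac{\Gamma\To_X\Delta\qquad\quad
 \Gamma\To_{n,n+1}\Delta\ \ \text{for each }n\in J}
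 {\Gamma\To_L\Delta}\,.
\end{equation}
The first premise is omitted if $L=\lG(J)$. Then $\To_L$ represents $L$, and
the calculus is analytic. Only finitely many arrows can be reached from $\To_L$
by passing from conclusions to premises. Discarding the others leaves a finite
calculus.

For arbitrary $\GL_\alpha$, take one rule \eqref{eq:collect} for each $m$, with
$X=\lG[m,\infty)$ and $J=[0,m)\setminus\alpha$. By \eqref{eq:desc}, the arrow
$\To_L$ represents $\GL_\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:hier}]
Restrict $\Dep$ to the $N+1$ arrows $\To_{a,\infty}$ with $0\le a\le N$. The
rules for these arrows mention no other arrow. So Theorem~\ref{th:dep} gives a
finite cut-free analytic calculus for $\lG[N,\infty)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:all}(2)]
A sequent $\Gamma\arr\Delta$ is $\lG[m,\infty)$-valid iff
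$\Gamma\To\Delta,\Box^m\bot$ is $\GL$-valid. It is $\lG[n,n+1)$-valid iff
$\Box^{n+1}\bot,\Gamma\To\Delta,\Box^n\bot$ is $\GL$-valid. For $\GL_\alpha$
and $\GL^-_\beta$ it therefore suffices to add to $\GL\sq$ the rules
\eqref{eq:collect} (one for each $m$ in the case of $\GL_\alpha$), with their
premises rewritten as $\To$-sequents in this way.

Now let $L=X\cap\lG(J)$, where $X$ is $\lD$ or $\lS$ and $J$ is finite. Fix
$k\ge1$ with $J\subseteq[0,k)$. Take $X\sq$ and rename $\To_X$ to $\To_L$.
Restrict $(X\Box)$ by adding $\Box^k\bot$ to the succedents of its premise and
its conclusion. Finally, add the rule
\begin{equation}\label{eq:cases}
\frac{\Gamma\To_L\Delta,\Box^k\bot\qquad\quad
 \Box^{n+1}\bot,\Gamma\To\Delta,\Box^n\bot\ \ \text{for each }n\in J}
 {\Gamma\To_L\Delta}\,,
\end{equation}
which is a case distinction on depth.

Every provable $\To_L$-sequent is $X$-valid, because $\neg\Box^k\bot\in X$. It
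is also $\lG(J)$-valid: the conclusion of the restricted $(X\Box)$ has
$\Box^k\bot\in\lG(J)$ in its succedent, and the conclusion of \eqref{eq:cases}
is $\lG(J)$-valid by its $\To$-premises.

Conversely, let $\Gamma\To_L\Delta$ be $L$-valid. The $\To$-premises of
\eqref{eq:cases} are provable. To prove the first premise, take an $X\sq$-proof
of $\Gamma\To_X\Delta$ and add $\Box^k\bot$ to the succedent of every
$\To_X$-sequent, inserting (w) after initial sequents and after
$(\text{Lift}_X)$. Thus two arrows always suffice.

Finally, let $L\ne\GL$ be a normal provability logic, and let
$\alpha\ne\emptyset$ be its index in the classification. Then $F_m\in L$ for
$m\in\alpha$, and $L\subseteq\lG[m,m+1)$ for $m\notin\alpha$. Put
$n=\min\alpha$, so that $L\subseteq\lG[0,n)$. From $F_n\in L$, necessitation
and L\"ob's axiom give $\Box^{n+1}\bot\in L$, and hence $\Box^n\bot\in L$.
Therefore $L=\GL+\Box^n\bot$. Add to $\GL\sq$ the rule that infers
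$\Gamma\To\Delta$ from $\Box^n\bot,\Gamma\To\Delta$. This calculus is complete
for $L$ by Proposition~\ref{prop:known}(1). It is sound because $(\GL\Box)$
preserves validity in every normal extension of $\GL$. For $\GL$ itself we use
$\GL\sq$.

In all these calculi, the only formulas in a proof that are not subformulas of
the end-sequent are of the form $\Box^n\bot$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds rest on the fact that a rule scheme inspects only boundedly
many of the implications in a sequent. Let $\theta$ be an implication and
$\theta'$ a formula. \emph{Replacing $\theta$ by $\theta'$} is the map $h$ that
sends $\theta$ to $\theta'$, fixes the variables and $\bot$, and commutes with
$\to$ and $\Box$ at all other formulas. We apply it to sequents formula by
formula.

\begin{lemma}\label{lm:repl}
Consider an instance of a rule scheme of width at most $w$. For all but at most
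$w$ non-closed implications $\theta$, replacing $\theta$ by any formula turns it
into an instance of the same scheme.
\end{lemma}

\begin{proof}
Let $\sigma$ be the substitution that produces the instance. Exclude the
formulas $\sigma(\varphi\to\psi)$, where $\varphi\to\psi$ is a non-closed
subformula of a formula displayed in the scheme. Let $\theta$ be any other
non-closed implication, and let $h$ replace it. Since $\sigma$ fixes closed
formulas, no displayed implication, closed or not, is sent to $\theta$.

Let $\sigma'$ assign $h(\sigma(p))$ to $p$ and $h(\sigma(Y))$ to $Y$. By
induction, $h(\sigma(\varphi))=\sigma'(\varphi)$ for every displayed formula
$\varphi$. Also $h(\Box^k\sigma(Y))=\Box^k\sigma'(Y)$, since $\theta$ does not
begin with $\Box$. So $\sigma'$ produces the required instance.
\end{proof}

\begin{theorem}\label{th:one}
If a logic $L$ has an almost analytic calculus with one arrow, then $L$ is
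normal.
\end{theorem}

\begin{proof}
Let $w$ bound the widths of the schemes. Let $\chi\in L$, and let $p$ be a
variable that does not occur in $\chi$. Define the tautologies
$\psi_0=(p\to p)$ and $\psi_{i+1}=(p\to\psi_i)$. The sequent
$\arr\Box\psi_{w+1}$ is $L$-valid, so it has a proof $P$ that contains only
$p$, the $\psi_i$, $\Box\psi_{w+1}$ and closed formulas.

For $0\le j\le w$, let $h_j$ replace $\psi_j$ by $\chi$. Then $h_j$ fixes $p$
and all closed formulas, and it sends every $\psi_i$ to a member of $L$.
Moreover, $h_j(\Box\psi_{w+1})$ is equivalent in $\lK$ to $\Box(p\to\chi)$.
Hence, for a sequent $s$ in $P$, whether $h_j(s)$ is $L$-valid does not depend
on $j$.

We show by induction on $P$ that $h_j(s)$ is $L$-valid for all $s$ in $P$ and
all $j$. Consider the inference that ends in $s$. By Lemma~\ref{lm:repl}, one
of the $w+1$ maps $h_j$ turns it into an instance of the same scheme. The new
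premises are $L$-valid, and hence provable. So $h_j(s)$ is provable, and hence
$L$-valid, for this $j$ and therefore for every $j$.

At the root we obtain $\Box(p\to\chi)\in L$. Substituting $\top$ for $p$ gives
$\Box\chi\in L$.
\end{proof}

This completes the proofs of Theorems~\ref{th:D} and~\ref{th:all}. It also
shows that the two kinds of sequents in the known calculi for $\lS$ are
necessary.

\medskip

For Theorem~\ref{th:hier} we must control the auxiliary arrows, which may
represent arbitrary logics. We write $\equiv$ for equivalence in $\lK$. Call a
formula \emph{simple} if it is equivalent in $\lK$ to a Boolean combination of
formulas $\Box^t\bot$. Its truth value at a world of any Kripke model depends
only on the depth of the world. Its value at depth $\infty$ is its value at all
large finite depths. For a logic $M$, let $R(M)$ consist of the $k<\omega$ with
$F_k\notin M$, together with $\infty$ if $M$ contains no formula $\Box^t\bot$.

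\begin{lemma}\label{lm:simple}
A simple formula belongs to $M$ iff it is true at every depth in $R(M)$.
\end{lemma}

\begin{proof}
Let $\theta$ be simple. If it is false at a finite depth $k$, then
$\theta\to F_k\in\lK$. If it is false at $\infty$, then
$\theta\to\Box^t\bot\in\lK$ for large $t$. This gives the only-if part.

Conversely, let $\theta$ be true on $R(M)$, and let $E$ be the set of finite
depths at which it is false. Then $F_k\in M$ for $k\in E$. If $\theta$ is true
at $\infty$, then $E$ is finite and $\theta\equiv\bigwedge_{k\in E}F_k$.
Otherwise $M$ contains some $\Box^t\bot$, and
$\Box^t\bot\wedge\bigwedge_{k\in E,\,k<t}F_k$ implies $\theta$ in $\lK$.
\end{proof}

For $n<\omega$, we say that $M$ \emph{starts at $n$} if $n$ is the least
element of $R(M)$. The logic $\GL+\neg\Box^N\bot$ starts at $N$. So the
following theorem gives the lower bound in Theorem~\ref{th:hier}.

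\begin{theorem}\label{th:many}
Suppose that a logic $L$ starts at $N$. In any finite analytic calculus for
$L$, and for each $n\le N$, some arrow represents a logic that starts at $n$.
\end{theorem}

\begin{proof}
The arrow for $L$ takes care of $n=N$. Fix $n<N$, and suppose that no arrow
represents a logic that starts at $n$. Let every scheme have width at most $w$
and at most $\ell$ premises, and put $r=w+\ell+1$.

\medskip\noindent
(The end-sequent) With variables $q,p_1,\dots,p_r$, define
\begin{gather*}
e_0=p_1\to(p_2\to\cdots(p_r\to\bot)\cdots),\qquad
e_i=p_i\quad(1\le i\le r),\\
\boxminus\varphi=\Box\neg(\varphi\to q),\qquad
c_i=\boxminus^n e_i\quad(0\le i\le r),\\
d_0=\neg c_0,\qquad d_i=c_i\to d_{i-1}\quad(1\le i\le r),\qquad
\gamma=\neg d_r.
\end{gather*}
Thus $\boxminus\varphi\equiv\Box(\varphi\wedge\neg q)$ and
$\neg d_i\equiv c_0\wedge\dots\wedge c_i$. The formulas $e_0,\dots,e_r$ are
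jointly inconsistent, so $\gamma\to\Box^n\bot\in\lK$. By
Lemma~\ref{lm:simple}, $\neg\Box^N\bot\in L$. Hence the sequent with antecedent
$\Box^{N-n}\gamma$ and empty succedent is $L$-valid. Take a proof $P$ of it,
with the arrow for $L$, that contains only its subformulas. These are among
\begin{itemize}
\item[(a)] $q$ and the subformulas of $e_0$;
\item[(b)] $\boxminus^te_i$, for $1\le t\le n$;
\item[(c)] $\boxminus^te_i\to q$ and $\neg(\boxminus^te_i\to q)$, for
$0\le t<n$;
\item[(d)] $d_i$, and $\Box^u\gamma$ for $0\le u\le N-n$.
\end{itemize}

\noindent
(The substitutions) For $1\le j\le r$ and $0\le m\le n$, let $\tau_{j,m}$ be
the substitution
\[
q\mapsto\neg\Box^m\bot,\qquad p_j\mapsto\neg\Box^{n+1}\bot,\qquad
p_i\mapsto\top\quad(i\ne j).
\]
Let $g_j$ be the map that first replaces $d_j$ by
$(c_j\vee\Box^{n+1}\bot)\to d_{j-1}$ and then applies $\tau_{j,n}$. It agrees
with $\tau_{j,n}$ on the formulas (a)--(c), in which $d_j$ does not occur.

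We have $\tau_{j,m}(e_0)\equiv\Box^{n+1}\bot$ and
$\tau_{j,m}(\boxminus\varphi)\equiv
\Box(\tau_{j,m}(\varphi)\wedge\Box^m\bot)$.
Induction on $t\ge1$ gives
\[
\tau_{j,m}(\boxminus^te_i)\equiv\Box^{m+1}\bot\quad(i\ne j),\qquad
\tau_{j,m}(\boxminus^te_j)\equiv\Box^{\min(t,m+1)}\bot.
\]
Consequently, for all $0\le i\le r$ (also when $n=0$),
\begin{align*}
g_j(\neg d_i)&\equiv\Box^{n+1}\bot,\\
\tau_{j,n}(\neg d_i)&\equiv\Box^{n+1}\bot\ \text{ if }i<j,\quad
 \tau_{j,n}(\neg d_i)\equiv\Box^n\bot\ \text{ if }i\ge j,\\
\tau_{j,m}(\neg d_i)&\equiv\Box^{m+1}\bot\ \text{ if }m<n.
\end{align*}
Taking $i=r$ and prefixing $\Box^u$ gives the images of $\Box^u\gamma$. In
particular, the images of all the formulas (a)--(d) under these maps are
simple. For any such formula $\varphi$ we have the following three facts.
\begin{itemize}
\item[(i)] \emph{At depths less than $n$, $g_j(\varphi)$ and
$\tau_{j,n}(\varphi)$ have the same value.} Indeed, under both maps the $d_i$
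are false and the $\Box^u\gamma$ are true there.

\item[(ii)] \emph{At depths greater than $n$, the value of $g_j(\varphi)$ does
not depend on $j$.} Indeed, the variables become true and the formulas (b)
become false there. This determines (a) and (c). The images of (d) do not
depend on $j$ up to $\equiv$.

\item[(iii)] \emph{Let $m<n$, and suppose that $\varphi$ is not
$\boxminus^tp_j$ with $1\le t\le n$. Then the value of $g_j(\varphi)$ at depth
$n$ equals the value of $\tau_{j,m}(\varphi)$ at depth $m$.} Indeed, on both
sides $p_j$ is false and the other variables are true. This determines (a), and
also (c) because $q$ is true. On both sides the formulas (b) with $i\ne j$ are
true, the $d_i$ are false, and the $\Box^u\gamma$ are true.
\end{itemize}
For $1\le t\le n$, the exceptional formula $\boxminus^tp_j$ in (iii) is false
at depth $n$ under $g_j$, and true at depth $n$ under $g_{j'}$ for every
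$j'\ne j$.

\medskip\noindent
(The contradiction) For a sequent $s$ in $P$, let $M_s$ be the logic
represented by its arrow. Call $s$ \emph{bad} if $g_j(s)$ is false at some
depth in $R(M_s)$ greater than $n$. By (ii), this does not depend on $j$. The
end-sequent is bad, since
$g_j(\Box^{N-n}\gamma)\equiv\Box^{N+1}\bot$ is true at depth $N\in R(L)$.
Hence $P$ has an inference with a bad conclusion $s$ and no bad premise. By
Lemma~\ref{lm:simple}, $g_j(s)$ is unprovable for every $j$.

\emph{Claim. For each premise $s'$ of this inference, $g_j(s')$ is unprovable
for at most one $j$.}

Suppose that $g_j(s')$ is unprovable. By Lemma~\ref{lm:simple}, it is false at
some depth $k\in R(M_{s'})$. Since $s'$ is not bad, $k\le n$. On the other
hand, $s'$ is $M_{s'}$-valid, so every $\tau_{j,m}(s')$ is true on
$R(M_{s'})$. By (i), we cannot have $k<n$. Thus $k=n$.

As $M_{s'}$ does not start at $n$, there is $m<n$ in $R(M_{s'})$. Now $g_j(s')$
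is false at depth $n$, while $\tau_{j,m}(s')$ is true at depth $m$. By (iii),
$s'$ contains a formula $\boxminus^tp_j$ with $1\le t\le n$. This formula is
false at depth $n$ under $g_j$, so it lies in the succedent of $s'$. Then
$g_{j'}(s')$ is true at depth $n$ for every $j'\ne j$. The previous paragraph
shows that an unprovable $g_{j'}(s')$ would be false at depth $n$. This proves
the Claim.

The formulas $d_1,\dots,d_r$ are distinct non-closed implications, and
substitutions preserve instances of schemes. So, by Lemma~\ref{lm:repl}, all
but at most $w$ of the maps $g_j$ turn our inference into an instance of the
same scheme. By the Claim, all but at most $\ell$ of them make every premise
provable. Since $r>w+\ell$, some $g_j$ does both. Then $g_j(s)$ is provable,
which is a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{th:many} applies to every provability logic with index
$\alpha\ne\omega$: a finite analytic calculus for it needs at least
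$\min(\omega\setminus\alpha)+1$ arrows. We have determined the exact number for
the logics $\GL+\neg\Box^N\bot$, and for $\lA$, $\lD$ and $\lS$, where it is
two. We do not know it for arbitrary provability logics. The lower bounds
concern calculi in the sense of Definition~\ref{def:calc}, and they make no
claim about nested or labelled sequents.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
S.~N. Artemov and L.~D. Beklemishev.
Provability logic.
In \emph{Handbook of Philosophical Logic}, 2nd ed., vol.~13, 189--360.
Springer, 2005.

\bibitem{Avron}
A.~Avron.
On modal systems having arithmetical interpretations.
\emph{Journal of Symbolic Logic} 49 (1984), 935--942.

\bibitem{Bek87}
L.~D. Beklemishev.
Normalization of deductions and interpolation for some logics of provability.
\emph{Russian Mathematical Surveys} 42(6) (1987), 223--224.

\bibitem{Bek99}
L.~D. Beklemishev.
Classification of propositional provability logics.
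\emph{American Mathematical Society Translations}, Series~2, 192 (1999), 1--56.

\bibitem{Iemhoff}
R.~Iemhoff.
Uniform interpolation and the existence of sequent calculi.
\emph{Annals of Pure and Applied Logic} 170(11) (2019), 102711.

\bibitem{KK}
R.~Kashima and Y.~Kato.
Semantical cut-elimination for the provability logic of true arithmetic.
arXiv:2309.05948, 2023.

\bibitem{KKIM}
R.~Kashima, T.~Kurahashi, S.~Iwata and S.~Morioka.
Cut-free sequent calculi for the provability logic D.
\emph{The Review of Symbolic Logic}, 2025. arXiv:2310.16369.

\bibitem{Kushida}
H.~Kushida.
A proof theory for the logic of provability in true arithmetic.
\emph{Studia Logica} 108 (2020), 857--875.

\bibitem{LP}
B.~Lellmann and D.~Pattinson.
Correspondence between modal Hilbert axioms and sequent rules with an
application to S5.
In \emph{TABLEAUX 2013}, LNCS 8123, 219--233. Springer, 2013.

\bibitem{Noguchi}
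M.~Noguchi.
Embeddings of propositional logics into the provability logics S and D.
arXiv:2608.04620, 2026.

\bibitem{SN}
S.~Saitou and M.~Noguchi.
Mechanizing G\"odel's incompleteness theorems and provability logic.
arXiv:2609.13780, 2026.

\bibitem{SV}
G.~Sambin and S.~Valentini.
The modal logic of provability. The sequential approach.
\emph{Journal of Philosophical Logic} 11 (1982), 311--342.

\bibitem{Shvarts}
G.~F. Shvarts.
Gentzen style systems for K45 and K45D.
In \emph{Logic at Botik '89}, LNCS 363, 245--256. Springer, 1989.

\bibitem{SS}
B.~Sierra Miranda and T.~Studer.
Uniform Lyndon interpolation via non-wellfounded proofs.
arXiv:2606.31890, 2026.

\end{thebibliography}

\end{document}
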